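# A short proof of Korolev's lower bounds for ζ(1/2+it) on very short intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the Riemann hypothesis, Korolev proved four lower bounds for the maximum of $|\zeta(\frac12+it)|$ on $|t-T|\le H$, in ranges reaching down to $H=(\log\log\log T)^{1+\varepsilon}$. We give a short proof of one bound that contains all four: the maximum is at least $\exp\big((1-o(1))\sqrt{\log H/\log\log H}\big)$ whenever $H\ge\lambda\log\log\log T$, for any fixed $\lambda>1/\pi$. The proof applies Cauchy's theorem on one rectangle to $\log\zeta$ times an explicit weight. We also deduce the general theorem from which Korolev derived his bounds.

## 1. Introduction

Write $\log_2=\log\log$ and $\log_3=\log\log\log$, let RH denote the Riemann hypothesis, and put
$$
F(T;H)=\max_{|t-T|\le H}\big|\zeta(\tfrac12+it)\big|,\qquad L(H)=\sqrt{\frac{\log H}{\log_2H}}.
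$$

### Known results

Balasubramanian and Ramachandra [2], [1] proved unconditionally that $\log F(T;H)\gg L(H)$ for $\log_2T\ll H\le T/10$. Soundararajan [10] obtained the constant $1+o(1)$ on the interval $[T,2T]$ by his resonance method. Larger values are known on the longer intervals $[T^\beta,T]$; see Bondarenko and Seip [3].

Karatsuba asked what happens when $H$ is as small as $\log_3T$. On RH, Korolev [6] showed that $F(T;H)\ge A$ for any fixed $A$, provided $T$ is large and $H\ge\pi^{-1}\log_3T+c_0(A)$. In [7, Theorems 1–4] he proved the following on RH, for fixed $m\in\mathbb N$, fixed $0<\varepsilon<0.1$ and large $T$.

| | Range of $H$ | Lower bound for $\log F(T;H)$ |
|---|---|---|
| K1 | $(\log_2T)^{1/(2m)}\le H\le\log_2T$ | $0.05\sqrt{\log H}\,(2m\log_2H)^{-m}$ |
| K2 | $H\ge(\log_3T)^{2+\varepsilon}$ | $\sqrt{\log H}\,\exp\big(-c(\varepsilon)(\log_2H)^{1-\varepsilon/2}\big)$ |
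| K3 | $H\ge(\log_3T)^2$ | $(\log H)^{\gamma-\varepsilon}$, where $\gamma=0.4686\ldots$ |
| K4 | $H\ge(\log_3T)^{1+\varepsilon}$ | $\frac12\exp\big((\log_2H)^{\varepsilon/2}\big)$ |

He derived these by inserting different kernels into a general result, Theorem A of [7].

Later, Konyagin and Korolev [5] improved [6] to an explicit rate of growth, again on RH. Their main tool is an effective lemma on simultaneous approximation of logarithms of primes; see also [8]. I know [5] only from its abstract, so I make no numerical comparison with it.

### The result

**Theorem 1.** *Assume RH and fix $\lambda>1/\pi$. As $T\to\infty$, uniformly for $H\ge\lambda\log_3T$,*
$$
\log F(T;H)\ge(1-o(1))\,L(H).
$$
*If $H\le T/2$, then in place of RH it suffices that $\zeta(\sigma+it)\ne0$ for $\sigma>\frac12$, $|t-T|\le H$.*

For large $T$, each range in the table lies inside $H\ge\log_3T$, and each bound in the table is $o(L(H))$. **So Theorem 1 contains K1–K4**, with a larger bound in a wider range. It also implies Theorem A of [7] and its Corollary, as we show in §4. The endpoint $\lambda=1/\pi$ of [6] is not needed for any of this and is not treated here.

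### What is new in the proof

Korolev first smooths $\log\zeta$ with a narrow kernel, using Selberg's convolution formula. He then truncates the resulting series, estimates its high even and odd moments, and applies a lemma of Tsang. His kernel must decay fast enough to absorb a factor $\log T$. Its Fourier transform must also decay fast enough to leave a short Dirichlet polynomial. These demands conflict, which leads to several families of kernels, delicate Fourier estimates and four different theorems.

We instead integrate $\log\zeta$ once against a wide nonnegative weight: a resonator times a Gaussian times a doubly exponential cutoff. The cutoff absorbs $\log T$ at the ends of the interval. It is almost exactly $1$ wherever the Gaussian has appreciable mass, so it can then be discarded. The proof needs no convolution formula, truncation, high moments or Diophantine approximation. The only Fourier transform it uses is that of the Gaussian.

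The separate ingredients have precedents. The resonator is Soundararajan's [10]. Resonance was applied to $\log\zeta$ on long intervals in [4] and [3]. Doubly exponential kernels occur in Ramachandra's work [9] and in [6].

### Facts used

Besides basic complex analysis, we use two textbook facts. The first is Mertens' estimate $\sum_{p\le x}(\log p)/p=\log x+O(1)$. By partial summation it gives, for $3\le X\le N$,
$$
\sum_{X<p\le N}\frac1{p\log p}=\frac1{\log X}-\frac1{\log N}+O\Big(\frac1{(\log X)^2}\Big),\qquad \sum_{p\le N}\frac1p\ll\log_2N. \tag{1}
$$

The second is the unconditional formula
$$
\log\zeta(s)=\sum_{|\operatorname{Im}\rho-t|\le1}\log(s-\rho)+O(\log t)\qquad(s=\sigma+it,\ -1\le\sigma\le2,\ t\ge2).
$$
The sum runs over $O(\log t)$ zeros $\rho$, and its logarithms take principal values [11, Theorems 9.2 and 9.6(B)]. Integrating in $\sigma$ gives
$$
\int_{1/2}^2|\log\zeta(\sigma+it)|\,d\sigma\ll\log t. \tag{2}
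$$

## 2. The resonator

**Lemma 2.** *Fix $0<c<1$. For large $N$ there are numbers $r(n)\ge0$, $n\le N$, with $\sum_{n\le N}r(n)^2=1$ and*
$$
S:=\sum_{pm\le N}\frac{r(m)r(pm)}{\sqrt p}\ge(c-o(1))L(N),
$$
*where $p$ runs over primes and $m$ over positive integers.*

*Proof.* Put $X=c^2\log N\log_2N$. Let $f$ be the multiplicative function supported on squarefree products of primes in $(X,N]$, with
$$
f(p)=\frac{\sqrt X}{\sqrt p\,\log p}\qquad(X<p\le N).
$$
Let $r$ be the restriction of $f$ to $n\le N$, scaled so that $\sum r(n)^2=1$. For $p\mid n$ we have $f(n/p)f(n)/\sqrt p=f(n)^2(\log p)/\sqrt X$. Summing over $p\mid n$ and $n\le N$ gives
$$
S=\frac1{\sqrt X}\cdot\frac{\sum_{n\le N}f(n)^2\log n}{\sum_{n\le N}f(n)^2}. \tag{3}
$$

Choose a random positive integer $n$ with probability proportional to $f(n)^2$. The primes $p\in(X,N]$ divide $n$ independently, with probabilities $f(p)^2/(1+f(p)^2)$. Since $f(p)\le1/\log X=o(1)$, (1) gives
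$$
\mathbb E\log n\sim X\sum_{X<p\le N}\frac1{p\log p}\sim c^2\log N,
\qquad
\operatorname{Var}(\log n)\le X\sum_{p\le N}\frac1p=o\big((\log N)^2\big).
$$
By Chebyshev's inequality, with probability $1-o(1)$ we have $\log n=(c^2+o(1))\log N$, and in particular $n\le N$. So (3) gives $S\ge(c^2-o(1))(\log N)/\sqrt X=(c-o(1))L(N)$. ∎

## 3. Proof of Theorem 1

We may assume $H\le T/2$. Indeed, if $H>T/2$, pass to the subinterval with centre $T'=T+2H/3$ and half-length $H'=H/3$. It satisfies $T'/8\le H'\le T'/2$ and $L(H')\sim L(H)$.

Fix $0<c<1$. Since $\lambda>1/\pi$, we can fix $b$ and then $a$ such that
$$
1/\lambda<b<\pi,\qquad \tfrac12<a<1,\qquad ab<\pi/2.
$$
Put
$$
\ell=\log H,\qquad \delta=e^{-H/\ell},\qquad h=H/\ell^2,\qquad N=H/\ell^3.
$$
Note that $H\to\infty$ as $T\to\infty$. Call a quantity *negligible* if it is $O(H^{-A})$ for every fixed $A$. Throughout this section, $z=x+iy$ with $0\le x\le a$.

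### The weight

With $r$ from Lemma 2, define the entire functions
$$
W(z)=\sum_{m,n\le N}r(m)r(n)\Big(\frac nm\Big)^{iT+z},\qquad
G(z)=\frac{e^{z^2/h^2}}{h\sqrt\pi},\qquad
E(z)=\exp(-\delta\cos bz).
$$
Our weight is their product on the imaginary axis:
$$
w(y)=\Big|\sum_{n\le N}r(n)n^{i(T+y)}\Big|^2\cdot\frac{e^{-y^2/h^2}}{h\sqrt\pi}\cdot e^{-\delta\cosh by}\ \ge0.
$$
By Cauchy–Schwarz, $(\sum r(n))^2\le N$. Hence
$$
|W(z)|\le N^2,\qquad |G(z)|\ll h^{-1}e^{-y^2/h^2},\qquad |E(z)|=e^{-\delta\cos bx\,\cosh by}\le1.
$$

The cutoff $E$ has two further properties.

**(A)** *For $y=\pm H$, the quantity $|E(z)|\log T$ is negligible.*

The hypothesis on $H$ says that $\log T\le\exp(e^{H/\lambda})$. Therefore
$$
|E(z)|\log T\le\exp\Big(e^{H/\lambda}-\tfrac12\cos(ab)\,e^{(b-1/\ell)H}\Big).
$$
This is negligible because $b>1/\lambda$ and $\cos(ab)>0$.

**(B)** *The integrals $\int_{\mathbb R}|G(z)|\,|1-E(z)|\,dy$ and $\int_{|y|>H}|G(z)|\,dy$ are negligible.*

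For $|y|\le H/(4\ell)$ we have $|\delta\cos bz|\le\delta e^{\pi|y|}\le e^{-(1-\pi/4)H/\ell}$, so $1-E(z)$ is negligible there. On the remaining range $|y|>H/(4\ell)=h\ell/4$ we have $|1-E|\le2$, and the integral of $|G|$ is $O(e^{-\ell^2/16})$. This proves (B).

### The weighted mean

Let $D(s)$ be either the constant $1$ or $\log\zeta(s)$. In both cases $D(s)=\sum_{k\ge1}d_kk^{-s}$ for $\operatorname{Re}s>1$, with $0\le d_k\le1$. Put $s_0=\frac12+iT$. We claim that
$$
\int_{-H}^HD(s_0+iy)\,w(y)\,dy=\sum_{km\le N}\frac{d_k}{\sqrt k}\,r(m)r(km)+o(1). \tag{4}
$$

*Step 1: move to the line $x=a$.* Apply Cauchy's theorem to $D(s_0+z)W(z)G(z)E(z)$ on the rectangle $0\le x\le a$, $|y|\le H$. By the hypothesis on the zeros, this function is holomorphic there, apart from finitely many logarithmic singularities on the left side. Indentations of radius $\epsilon$ around these contribute $O_T(\epsilon\log(1/\epsilon))$, which tends to $0$ with $\epsilon$.

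By (2), the horizontal sides contribute $\ll N^2\log T\cdot\max_{y=\pm H}|E(z)|$, which is negligible by (A). So, up to a negligible error, the left side of (4) equals
$$
\int_{-H}^HD(s_0+z)W(z)G(z)E(z)\,dy,\qquad z=a+iy. \tag{5}
$$

*Step 2: discard the cutoff.* On the whole line $x=a$ we have
$$
D(s_0+z)W(z)=\sum_{k\ge1}\ \sum_{m,n\le N}\frac{d_k}{\sqrt k}\,r(m)r(n)\Big(\frac n{km}\Big)^{iT+z}.
$$
The absolute values of the terms sum to at most $\zeta(\frac12+a)N^2$. By (B), we may therefore replace $E$ by $1$ in (5) and extend the integral to all real $y$, with negligible error. Now integrate term by term, using the Gaussian integral
$$
\int_{\mathbb R}e^{\xi(a+iy)}G(a+iy)\,dy=e^{-h^2\xi^2/4}\qquad(\xi\in\mathbb R).
$$
The result is
$$
\sum_{k\ge1}\ \sum_{m,n\le N}\frac{d_k}{\sqrt k}\,r(m)r(n)\,e^{iT\xi-h^2\xi^2/4},\qquad\text{where }\xi=\log\frac n{km}. \tag{6}
$$

*Step 3: keep the diagonal.* The terms of (6) with $n=km$ give the sum in (4). If $n\ne km$, then $|\xi|\ge\log(1+1/N)\ge1/(2N)$. It follows that $h^2\xi^2/8\ge\ell^2/32$, and also that $h^2\xi^2/8\ge H|\xi|/(16\ell)\ge|\xi|$. Hence
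$$
e^{-h^2\xi^2/4}\le e^{-\ell^2/32}e^{-|\xi|}\le e^{-\ell^2/32}\,\frac Nk.
$$
These terms therefore total at most $\zeta(\frac32)N^2e^{-\ell^2/32}$ in absolute value, which is negligible. This proves (4).

### Conclusion

Taking $D=1$ in (4) gives $\int_{-H}^Hw(y)\,dy=1+o(1)$. Now take $D=\log\zeta$, for which $d_p=1$ at every prime, and take real parts. Since $w\ge0$ and every term of the sum in (4) is nonnegative,
$$
\log F(T;H)\int_{-H}^Hw(y)\,dy\ \ge\ \int_{-H}^H\log|\zeta(s_0+iy)|\,w(y)\,dy\ \ge\ S-o(1).
$$
By Lemma 2 and $L(N)\sim L(H)$, we get $\log F(T;H)\ge(c-o(1))L(H)$. As $c<1$ was arbitrary, Theorem 1 follows, and with it K1–K4. ∎

## 4. Korolev's general theorem

In [7], Theorem A is the tool used to reach K1–K4. We did not need it, but it too follows from Theorem 1. We prove it with fewer hypotheses and an arbitrary constant. Write $\widehat\Phi(\xi)=\int_{\mathbb R}\Phi(u)e^{-i\xi u}\,du$.

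**Corollary 3.** *Assume RH. Let $\Phi\not\equiv0$ be entire and integrable on $\mathbb R$. Suppose that, for real $u,\xi$ of large modulus,*
$$
|\Phi(u)|\le e^{-U(|u|)},\qquad|\widehat\Phi(\xi)|\le e^{-|\xi|V(|\xi|)}.
$$
*Here $U$ and $V$ increase to infinity and have inverse functions $g$ and $\varphi$ respectively, with $\varphi(v)\ge v$ for large $v$. Fix any $\eta,C>0$. For large $H$, let $\tau$ be the root of*
$$
\eta\tau+\log\varphi(\tau/2+1)=\log_2H.
$$
*If $T$ is sufficiently large and $H\tau\ge g(\log_2T)$, then*
$$
\max_{T-H\le t\le T+2H}\log|\zeta(\tfrac12+it)|\ge C\,e^{\eta\tau/2}\tau^{-1/2}. \tag{7}
$$

Conditions 1)–4) of Theorem A imply these hypotheses; our $U,V$ are called $G,F$ there. Theorem A and its Corollary assert four lower bounds for the left side of (7). Each has the form $Ce^{\eta\tau/2}\tau^{-j}$, with a specific constant $C$ independent of $T$ and $H$, and with
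$$
(\eta,j)=(\alpha,1),\quad(\alpha/2,\tfrac12),\quad(\varrho,2),\quad(\varrho/2,\tfrac32).
$$
Here $\alpha>0$ is a fixed parameter and $\varrho$ is the least positive zero of $\widehat\Phi$. So (7) contains all four.

*Proof.* As $T\to\infty$, the hypotheses force $H\to\infty$ and $\tau\to\infty$. Put $Y=e^{\eta\tau}$ and $M=\varphi(\tau/2+1)$, so that $YM=\log H$.

*The bound in (7) is $o(L(H))$.* Since $M\ge\tau/2$, we have $Y\log Y\ll\log H$. Hence $Y\ll L(H)^2$, and $\sqrt{Y/\tau}=o(L(H))$.

*The interval is long enough for Theorem 1.* The function $\widehat\Phi$ is bounded, and $|\widehat\Phi(\xi)|e^{\tau|\xi|/2}\le e^{-|\xi|}$ for $|\xi|\ge M$. So for $|\operatorname{Im}z|\le\tau/2$, Fourier inversion gives
$$
|\Phi(z)|\le\int_{\mathbb R}|\widehat\Phi(\xi)|e^{\tau|\xi|/2}\,d\xi\ll e^{\tau M/2}=H^{\tau/(2Y)}=H^{o(1)}.
$$
On the strip $0<\operatorname{Re}z\le\pi/2$ we have $\operatorname{Re}\sin z>0$. Therefore, with the principal logarithm,
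$$
\Psi(z)=\Phi\Big(\tau H+\frac\tau\pi\log\sin z\Big)
$$
is holomorphic there and satisfies $|\Psi|\le H$. On the line $\operatorname{Re}z=\pi/2$ we have $\sin z\ge1$, so $|\Psi(z)|\le e^{-U(\tau H)}\le1/\log T$.

Fix a real $u$ with $\Phi(u)\ne0$, and define $x\in(0,\pi/2)$ by $\sin x=e^{\pi(u/\tau-H)}$. Then $x\gg e^{-\pi H}$. Hadamard's three-lines theorem on $\epsilon\le\operatorname{Re}z\le\pi/2$, with $\epsilon\to0$, gives
$$
|\Phi(u)|=|\Psi(x)|\le H(\log T)^{-2x/\pi}.
$$
Thus $\log_2T\ll e^{\pi H}\log H$, and so $\log_3T\le4H$ for large $T$.

The interval in (7) has centre $T'=T+H/2$ and half-length $H'=3H/2$. For large $T$ we now have $\log_3T'\le\frac92H=3H'$. Theorem 1 with $\lambda=1/3$ shows that the left side of (7) is at least $(1-o(1))L(H)$, which exceeds the right side. ∎
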